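\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\Torreg}{Torreg}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fh}{\mathfrak h}

\begin{document}

\title[Sharp Noether bounds for Hopf actions]
{Sharp Noether bounds for Hopf actions on Artin--Schelter regular
algebras finite over their centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

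\begin{abstract}
Let a semisimple Hopf algebra $H$ of dimension $N$ act on a noetherian
Artin--Schelter regular algebra $T$ that is generated in degree one and
finite over its center, in characteristic zero. We bound the degrees of
the generators and of the syzygies of $T^H$ by explicit linear functions
of $N$, without assuming that $H$ preserves the center. If squares of
linear forms are central, the bound for the generators is $2N-1$, and it
is $3N/2-1$ unless $H$ acts through a cyclic group. For the $(-1)$-skew
polynomial ring in any number of variables it is $3N/2$. The bounds
$2N-1$ and $3N/2$ are attained. For actions and gradings by finite groups
we also prove a sharp bound for polycentral algebras, which need not be PI.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

All algebras in this paper are defined over a field $\Bbbk$. For a
connected graded algebra $A$, write $\beta_i(A)$ for the top degree of
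$\Tor^A_i(\Bbbk,\Bbbk)$. Thus $\beta(A):=\beta_1(A)$ is the largest degree
of a minimal generator, and $\beta_2(A)$ is the largest degree of a
minimal relation.

Noether \cite{No} proved that $\beta(\Bbbk[x_1,\dots,x_n]^G)\le |G|$ for
every finite linear group $G$ in characteristic zero. Fleischmann
\cite{Fl} and Fogarty \cite{Fo} showed that it is enough for $|G|$ to be
invertible in $\Bbbk$. Domokos and Heged\H{u}s \cite{DH} lowered the bound
to $3|G|/4$ for noncyclic groups, and Derksen \cite{De} and Chardin and
Symonds \cite{CS} treated relations and higher syzygies.

Kirkman, Won and Zhang \cite{KWZ} took up these problems for Hopf actions
on Artin--Schelter (AS) regular algebras. We use their terminology and work
mostly in the following setting.

\begin{hypothesis}\label{hyp}
\begin{enumerate}
\item[(a)] $H$ is a semisimple Hopf algebra of dimension $N\ge 2$,
\item[(b)] $T$ is a noetherian AS regular algebra generated in degree one, and
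\item[(c)] $T$ is a left $H$-module algebra and each $T_i$ is an $H$-submodule.
\end{enumerate}
\end{hypothesis}

Noether's bound fails in this setting. For odd $r$, Ferraro, Kirkman, Moore
and Peng \cite{FKMP} found a cyclic group of order $2r$ acting on
$\Bbbk_{-1}[x_1,x_2]$ whose invariants need a generator of degree $3r$.
In the positive direction, one has the following.

\begin{theorem}[{\cite[Theorem 0.6]{KWZ}}]\label{old}
Let $\Bbbk$ be infinite, let $G$ be a finite group of order invertible in
$\Bbbk$ acting by graded automorphisms on $\Bbbk_{-1}[x_1,\dots,x_n]$, and
let $R$ be the invariant subring. Then $\beta(R)\le 2|G|+n$. If $R$ is
commutative, then $\beta_i(R)\le i(2|G|+n+1)-2$ for $i\ge2$.
\end{theorem}

This is deduced from a bound $\beta(T^H)\le dN+m$ that holds when $T$ is
generated in degrees $\le m$ over an \emph{$H$-stable} central subalgebra
generated in degrees $\le d$ \cite[Proposition 3.11]{KWZ}. Hopf actions
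need not preserve the center \cite[Example 3.7]{KWZ}, so four problems were
left open there:
\begin{enumerate}
\item[(i)] to find a bound for Hopf actions on $\Bbbk_q[x_1,\dots,x_n]$ when
$q$ is a root of unity (stated after \cite[Theorem 0.6]{KWZ});
\item[(ii)] to remove $n$ from the bound on $\beta(R)$ in Theorem \ref{old}
\cite[Question 3.13(1)]{KWZ};
\item[(iii)] to extend that bound to Hopf algebras \cite[Question 3.13(2)]{KWZ};
\item[(iv)] to find an analogue of the Domokos--Heged\H{u}s theorem
\cite[Question 6.3]{KWZ}.
\end{enumerate}

Our first result removes the stability hypothesis. It shows that, for each
PI AS regular algebra, Noether's bound holds for all semisimple Hopf
actions up to an explicit constant.

\begin{theorem}[Theorem \ref{thmPI}]\label{introPI}
Assume Hypothesis \ref{hyp}, with $\Bbbk$ algebraically closed of
characteristic zero. Let $C$ be a central graded subalgebra of $T$
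generated in degrees $\le d$, and suppose that $T$ is generated as a
$C$-module in degrees $\le m$. Then
$$\beta(T^H)\le d(N-2)+\max\{d,m\}+1 .$$
If the action does not factor through a group algebra, then
$$\beta(T^H)\le d(\lfloor N/2\rfloor-1)+m+1 .$$
\end{theorem}

The first bound is attained for every $N$ (Example \ref{exdownup}). If $q$
has order $\ell\ge2$ and $n\ge 2$, we may take
$C=\Bbbk[x_1^\ell,\dots,x_n^\ell]$ and obtain
$$\beta(\Bbbk_q[x_1,\dots,x_n]^H)\le \ell(N-2)+n(\ell-1)+1 .$$
This settles (i).

We say that $T$ is of \emph{Clifford type} if $v^2$ is central for all
$v\in T_1$. Examples are $\Bbbk_{-1}[x_1,\dots,x_n]$, the regular graded
Clifford algebras, and the down-up algebra $A(0,1)$. For these algebras we
obtain optimal bounds that depend on $N$ alone. They answer (ii) and (iii),
and answer (iv) for this class.

\begin{theorem}[Theorems \ref{thmCl} and \ref{thmskew}]\label{introCl}
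Assume Hypothesis \ref{hyp}, with $\Bbbk$ algebraically closed of
characteristic zero and $T$ of Clifford type.
\begin{enumerate}
\item[(1)] $\beta(T^H)\le 2N-1$, and equality occurs for every $N$.
\item[(2)] $\beta(T^H)\le 3N/2-1$, unless the action factors through the
group algebra of a cyclic group.
\item[(3)] $\beta(\Bbbk_{-1}[x_1,\dots,x_n]^H)\le 3N/2$, and equality occurs
for every $N\equiv2\pmod 4$.
\end{enumerate}
\end{theorem}

By extension of scalars, the first bound in Theorem \ref{introPI} and the
bounds in Theorem \ref{introCl}(1,3) hold over any field of characteristic
zero.

For group actions and group gradings the center may be replaced by a
sequence of elements, each central up to scalars modulo the preceding ones.
If these elements have degree $\le d$ and generate $T_{\geq 1}$, we call $T$
\emph{$d$-polycentral} (Definition \ref{defpoly}).

\begin{theorem}[Theorem \ref{thmpoly}]\label{intropoly}
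Let $T$ be a $d$-polycentral connected graded algebra generated in degree
one, and let $H$ be a semisimple Hopf algebra of the form $\Bbbk G$ or
$(\Bbbk G)^*$ acting homogeneously on $T$. Then
$$\beta(T^H)\le d(|G|-1)+1 .$$
\end{theorem}

For all $d$ and $|G|$ this is attained by an AS regular algebra (Example
\ref{exLie}). The case $d=1$ contains Noether's bound and Gandini's bound
for exterior algebras \cite{Ga}. For groups of automorphisms of a Lie
algebra, a reduction from the enveloping algebra to the symmetric algebra
was given by Domokos and Drensky \cite{DD}.

Finally we bound all syzygies. In contrast with Theorem \ref{old} and
\cite[Theorems 0.8 and 0.9]{KWZ}, we do not assume that $T^H$ is
commutative or a quotient of an AS regular algebra.

\begin{theorem}[Theorem \ref{thmsyz} and Corollary \ref{corsyz}]
Assume Hypothesis \ref{hyp}, let $C,d,m$ be as in Theorem \ref{introPI},
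and put $\kappa=-\CMreg(T)$. If $\ch\Bbbk=0$ or $H$ is a group algebra, then
$$\beta_i(T^H)\le i\bigl(d(N-1)+m+\kappa+2\bigr)-\kappa-2\qquad(i\ge2).$$
For $T=\Bbbk_{-1}[x_1,\dots,x_n]$ this reads $\beta_i(T^H)\le i(2N+n)-2$,
and in characteristic zero we also have $\beta_2(T^H)\le 3N$.
\end{theorem}

The closest earlier work on non-stable centers is due to Etingof \cite{Et}.
He proved that the center is integral over the central invariants, and that
the degree of the corresponding field extension divides $N$. We add two
ingredients. The first is that this degree is close to $N$ only when the
action is close to a group action (Lemma \ref{lemdich}). The second is that
Noether's power sum argument works in an anticommutative quotient of $T$ on
which $H$ does not act (Lemma \ref{lemext}).

Section \ref{sec1} fixes notation and gives the extremal examples. Section
\ref{sec2} treats polycentral algebras. Theorem \ref{introPI} is proved in
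Section \ref{sec3}, Theorem \ref{introCl} in Section \ref{sec4}, and the
syzygy bounds in Section \ref{sec5}. Section \ref{sec6} lists what we have
not been able to prove.

\section{Hilbert ideals and $\tau$-saturation degree}\label{sec1}

For a graded vector space $L$, let $\deg L$ be its top degree and put
$L_+=L_{\ge1}$. Let $H$ be a semisimple Hopf algebra acting homogeneously
on a connected graded algebra $T$. We write $R=T^H$, and $e\in H$ is the
integral with $\varepsilon(e)=1$. The map $a\mapsto e\cdot a$ is an
$R$-bimodule projection of $T$ onto $R$. Following
\cite[Definition 1.1]{KWZ}, set
$$J=TR_+,\qquad \tau_H(T)=1+\deg (T/J),\qquad
\tau_H^{\op}(T)=1+\deg(T/R_+T).$$
We denote the center of $T$ by $Z$, and put
$$\fh=Z\,(Z\cap R)_+\subseteq J .$$
This is a graded ideal of $Z$.

\begin{lemma}[{\cite[Corollary 3.3]{KWZ}}]\label{lembeta}
If $T$ is generated in degree one, then $\beta(R)\le\tau_H(T)$.
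\end{lemma}

\begin{proof}
If $j>\tau_H(T)$, then $R_j\subseteq T_1T_{j-1}\subseteq T_+R_+$. Applying
$e$ gives $R_j\subseteq R_+^2$.
\end{proof}

Let $G$ be a finite group of order invertible in $\Bbbk$. Its \emph{Noether
number} $\beta(G)$ is the supremum of $\beta(S(Y)^G)$ over all
finite-dimensional $G$-modules $Y$. We have $\beta(G)\le|G|$ by
\cite{Fl,Fo}, and $\beta(G)\le3|G|/4$ if $G$ is not cyclic and
$\ch\Bbbk=0$ by \cite{DH}. The next lemma is the multilinear form of a known
fact about coinvariants; compare \cite{CD}.

\begin{lemma}\label{lemmulti}
Let $\nu\ge\beta(G)$, let $Y_1,\dots,Y_\nu$ be finite-dimensional
$G$-modules, and put $Y_S=\bigotimes_{i\in S}Y_i$ for
$S\subseteq\{1,\dots,\nu\}$. Then
$$Y_1\otimes\dots\otimes Y_\nu=\sum_{S\ne\emptyset}Y_{S^c}\otimes (Y_S)^G,$$
where the tensor factors on the right are returned to their original places.
\end{lemma}

\begin{proof}
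Let $Y=\bigoplus_i Y_i$ and $p\in S^\nu(Y)$. Adjoin variables $x_g$, $g\in G$,
spanning the regular representation. The invariant $\sum_g x_g\,g(p)$ has
degree $\nu+1>\beta(G)$, so it is decomposable. It is linear in the $x_g$,
so it is a sum of products each having a factor in $S(Y)^G_+$. Taking the
coefficient of $x_1$ gives $p\in S(Y)\,S(Y)^G_+$. Now pass to the component
of multidegree $(1,\dots,1)$.
\end{proof}

\begin{lemma}\label{lemgroupZ}
If $H=\Bbbk G$ and $T$ is locally finite, then $T_+Z_+^{|G|-1}\subseteq J$
and $Z_+^{|G|}\subseteq\fh$.
\end{lemma}

\begin{proof}
The center is $G$-stable. Apply Lemma \ref{lemmulti} with $\nu=|G|$, taking
for the $Y_i$ graded pieces of $Z_+$, or such pieces together with one
graded piece of $T_+$. In both cases the multiplication map to $T$ does not
depend on the order of the factors.
\end{proof}

In the next two examples $\ch\Bbbk=0$ and $H=(\Bbbk\,\mathbb Z/(N))^*$. This
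is the group algebra of a cyclic group when $\Bbbk$ is algebraically closed.

\begin{example}\label{exdownup}
Let $T=A(0,1)=\Bbbk\langle x,y\rangle/(x^2y-yx^2,\,xy^2-y^2x)$. It is AS
regular, and $x^2$, $y^2$ and $xy+yx$ are central. So $T$ is of Clifford
type, and Theorem \ref{introPI} applies with $d=m=2$.

Grade $T$ by the number of letters $x$ modulo $N$. The algebra $T$ is a
monoid algebra, and no relation can be applied to the invariant word
$(xy)^{N-1}x$. Each proper nonempty prefix of this word contains between
$1$ and $N-1$ letters $x$. Hence the word is not in $R_+^2$, and
$\beta(R)\ge2N-1$. The case $N=2$ is \cite[Example 3.4]{KWZ}.
\end{example}

\begin{example}\label{exLie}
Fix $d\ge1$. Let $\mathfrak a$ be the abelian Lie algebra with basis
$y_1,\dots,y_{N-1}$, and let
$$\mathfrak v=\bigoplus_{j=1}^N\bigl(\Bbbk[y]/(y_1,\dots,y_{N-1})^d\bigr)x_j ,$$
regarded as an abelian Lie algebra on which $\mathfrak a$ acts by
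multiplication. Give all $y_i$ and $x_j$ degree one. Then
$T=U(\mathfrak a\ltimes\mathfrak v)=S(\mathfrak v)\Bbbk[y]$ is a noetherian
AS regular algebra generated in degree one. A homogeneous basis of
$\mathfrak a\ltimes\mathfrak v$, listed by decreasing degree, is a
centralizing sequence of elements of degree $\le d$.

Grade $T$ by the number of factors from $\mathfrak v$ modulo $N$. The part
of $R_+/R_+^2$ with exactly $N$ such factors is
$S^N(\mathfrak v)/[\mathfrak a,S^N(\mathfrak v)]$. Its component that is
multilinear in $x_1,\dots,x_N$ is the quotient of the polynomial ring in
variables $y_i^{(j)}$ by the ideals $(y^{(j)}_1,\dots,y^{(j)}_{N-1})^d$ and
the elements $\sum_jy_i^{(j)}$.

Let $\Delta$ be the determinant with rows
$(1,p^{(j)}_1,\dots,p^{(j)}_{N-1})$, $1\le j\le N$, and let $y_i^{(j)}$ act
as $\partial/\partial p_i^{(j)}$. The form $\Delta^{d-1}$ has degree at most
$d-1$ in each row and is invariant under translating all the $p^{(j)}$
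simultaneously. So it is annihilated by all the relations above. It has
degree $(d-1)(N-1)$, so the quotient is nonzero in that degree. Therefore
$$\beta(R)\ge N+(d-1)(N-1)=d(N-1)+1 .$$
\end{example}

\section{Polycentral algebras}\label{sec2}

\begin{definition}\label{defpoly}
A connected graded algebra $T$ is \emph{$d$-polycentral} if the ideal $T_+$
is generated by homogeneous elements $y_1,\dots,y_s$ of degree $\le d$ for
which there are scalars $c_a\in\Bbbk^\times$ with
$$y_at-c_a^{\deg t}\,ty_a\in(y_1,\dots,y_{a-1})$$
for all $a$ and all homogeneous $t\in T$.
\end{definition}

An algebra of Clifford type is $2$-polycentral. Take first a basis of the
span of the squares $v^2$, with $c_a=1$, and then a basis of $T_1$, with
$c_a=-1$.

The next lemma refines the usual pigeonhole argument for group-graded rings.

\begin{lemma}\label{lemflag}
Let $H=(\Bbbk G)^*$ and $N=|G|$. If $u_1,\dots,u_N\in T_+$ are homogeneous,
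then
$$u_N\cdots u_1=\sum_{i=0}^{N-1}r_i\,u_i\cdots u_1$$
for some homogeneous $r_i\in J$.
\end{lemma}

\begin{proof}
Write $u_l=\sum_gu_{l,g}$ according to the $G$-grading, and expand the
product as a sum over $\mathbf g=(g_N,\dots,g_1)\in G^N$. Two of the $N+1$
elements $g_N\cdots g_{l+1}$, $0\le l\le N$, coincide. Hence
$g_j\cdots g_{i+1}=1$ for some $i<j$. Let $i(\mathbf g)$ be the largest such
$i$. Whether $i(\mathbf g)=i$ depends only on $(g_N,\dots,g_{i+1})$.
Therefore the terms with $i(\mathbf g)=i$ add up to $r_iu_i\cdots u_1$,
where $r_i$ is a sum of products $u_{N,g_N}\cdots u_{i+1,g_{i+1}}$, each
having a right factor in $R_+$.
\end{proof}

\begin{theorem}\label{thmpoly}
Let $T$ be $d$-polycentral and let $G$ be a finite group.
\begin{enumerate}
\item[(1)] If $H=\Bbbk G$ is semisimple, then $\tau_H(T)\le d(\beta(G)-1)+1$.
\item[(2)] If $H=(\Bbbk G)^*$, then $\tau_H(T)\le d(|G|-1)+1$.
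\end{enumerate}
If $T$ is generated in degree one, then $\beta(T^H)$ satisfies the same bounds.
\end{theorem}

\begin{proof}
Put $N=|G|$. In case (1) let $\nu=\beta(G)$ and let $Y_a$ be the span of the
orbit of $y_a$. In case (2) let $\nu=N$ and $Y_a=\Bbbk y_a$. Let $I_a$ be
the ideal generated by $Y_1,\dots,Y_a$. In both cases
\begin{equation}\label{Ecomm}\tag{E2.3.1}
yt-c_a^{\deg t}\,ty\in I_{a-1}\qquad(y\in Y_a,\ t\text{ homogeneous}).
\end{equation}
Put $w_a=(N+2)^{s-a}$ for $0\le a\le s$, and call the elements of $Y_a$
\emph{letters} of weight $w_a$. A \emph{monomial} is a product of letters,
and its weight is the sum of their weights. Monomials span $T$. Let $F_w$ be
the graded ideal spanned by the monomials of weight $\ge w$. Then
$F_wF_{w'}\subseteq F_{w+w'}$ and $I_a\subseteq F_{w_a}$, and in each degree
$F_w$ vanishes for large $w$.

Since $w_{a-1}>2w_a$, \eqref{Ecomm} has the following consequence. Modulo
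$F_{w+1}$, interchanging two adjacent letters multiplies a monomial of
weight $w$ by a nonzero scalar, which depends only on the spaces $Y_a$ from
which the two letters are taken.

We claim that a monomial with $\nu$ letters and weight $w$ lies in
$J+F_{w+1}$. By left multiplication, the same then holds for monomials with
more letters. Every monomial of degree $j>d(\nu-1)$ has at least $\nu$
letters, so descending induction on $w$ gives $T_j\subseteq J$. With Lemma
\ref{lembeta}, this proves the theorem.

In case (1), apply Lemma \ref{lemmulti} to $Y_{a_1},\dots,Y_{a_\nu}$. Modulo
$F_{w+1}$, the multiplication map on $Y_{S^c}\otimes(Y_S)^G$ is a scalar
multiple of the map that places the letters indexed by $S$ last. The image
of the latter map lies in $TR_+$.

In case (2), reorder the monomial as $u_N\cdots u_1$ with $u_l\in Y_{a_l}$
and $a_1\le\dots\le a_N$. Expand it as in Lemma \ref{lemflag}. In the term
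$r_iu_i\cdots u_1$, use \eqref{Ecomm} to move $r_i$ past $u_i,\dots,u_1$ in
turn. The result is a multiple of $u_i\cdots u_1r_i\in J$. The error made in
passing $u_k$ lies in $I_{a_k-1}u_{k-1}\cdots u_1$. This is contained in
$F_{w+1}$, because
$$w_{a_k-1}>Nw_{a_k}\ge w_{a_k}+\dots+w_{a_N}.\qedhere$$
\end{proof}

The following gives an explicit answer to \cite[Question 0.4]{KWZ} for one
class of actions.

\begin{corollary}\label{correg}
Assume Hypothesis \ref{hyp}, with $H=\Bbbk G$ or $(\Bbbk G)^*$. If $T_+$ is
generated by a regular centralizing sequence of homogeneous elements, then
$$\beta(T^H)\le(1-\CMreg(T))(N-1)+1 .$$
\end{corollary}

\begin{proof}
Let $d_1,\dots,d_s$ be the degrees of the sequence. Then $\gldim T=s$, and
$T$ has Hilbert series $\prod_a(1-t^{d_a})^{-1}$. By
\cite[Example 2.10(3)]{KWZ}, $\CMreg(T)=s-\sum_a d_a$. Hence
$d_a\le1-\CMreg(T)$ for all $a$.
\end{proof}

\section{Using a non-stable center to bound $\beta(R)$}\label{sec3}

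In Sections \ref{sec3} and \ref{sec4} we assume Hypothesis \ref{hyp}, that
$\Bbbk$ is algebraically closed of characteristic zero, and that $T$ is a
finite module over $Z$. We use the following known results.
\begin{enumerate}
\item[(a)] A noetherian PI AS regular algebra is a domain and a maximal
order \cite{SZ}. In particular $Z$ is integrally closed. It is also
noetherian, by the Artin--Tate lemma.
\item[(b)] The ring $R$ is noetherian, and $T$ is a finite $R$-module on both
sides \cite[Corollary 4.3.5 and Theorem 4.4.2]{Mo}.
\item[(c)] The action of $H$ extends to the quotient division ring $D$ of $T$
\cite{SV}.
\item[(d)] Every action of $H$ on a commutative domain factors through a
Hopf algebra surjection $H\to\Bbbk G$ onto a group algebra
\cite[Theorem 1.3]{EW}.
\end{enumerate}

Let $F$ be the fraction field of $Z$, which is the center of $D$, and let
$D_0=D^H$. This is a division subring of $D$, and $H$ acts by
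$D_0$-bimodule maps. Degrees of extensions of division rings are left
dimensions. Let
$$\rho\colon D\to D\otimes H^*$$
be the algebra homomorphism such that evaluating $\rho(x)$ at $h\in H$ gives
$h\cdot x$.

Part (1) of the next lemma is due to Bergen, Cohen and Fischman \cite{BCF}.
The idea of part (2), that minimal polynomials of central elements have
invariant central coefficients, is Etingof's \cite{Et}. We include a short
proof of the form that we need.

\begin{lemma}\label{lemint}
\begin{enumerate}
\item[(1)] $[D:D_0]\le N$.
\item[(2)] Let $f=\max_{z\in Z}\,[D_0[z]:D_0]$. Then $Z_+^f\subseteq\fh$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $x\otimes\varphi\mapsto\rho(x)(1\otimes\varphi)$ is a bijection
of $D\otimes H^*$, whose inverse is obtained by inserting the antipode. So
$D\otimes H^*$ has left dimension $N$ over $\rho(D)$.

Let $H$ act on the second tensor factor by
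$(h\varphi)(h')=\varphi(h'h)$. Then $h$ sends $\rho(b)(x\otimes1)$ to
$\rho(h\cdot b)(x\otimes 1)$. Suppose that $\sum_i\rho(b_i)(x_i\otimes1)=0$
with some $b_i$ equal to $1$. Applying $e$ gives the nontrivial relation
$\sum_i(e\cdot b_i)x_i=0$. Thus, if the $x_i$ are left independent over
$D_0$, then the $x_i\otimes1$ are left independent over $\rho(D)$. This
proves (1).

(2) Let $z\in Z_+$, and let $\mu(t)=t^k+b_1t^{k-1}+\dots+b_k\in D_0[t]$ be
its minimal polynomial over $D_0$, so that $k\le f$. Then
$$z^k\otimes1+\sum_{j=1}^k\rho(b_j)(z^{k-j}\otimes1)=0 .$$
The element $z\otimes1$ is central. Conjugate this equation by $\rho(a)$,
for $a\in D^\times$, and subtract. The independence just proved gives
$ab_ja^{-1}=b_j$. Hence $b_j\in F$.

By (b), $z$ is a root of a monic polynomial $\Phi\in R[t]$, and $\mu$
divides $\Phi$ in $D_0[t]$. Each root $\xi\in\overline F$ of $\mu$ therefore
satisfies $\Phi(\xi)=0$ in $D\otimes_F\overline F$. So $T[\xi]$ is a finite
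$Z$-module, and $\xi$ is integral over $Z$. By (a), $b_j\in Z\cap R$.

Replace each $b_j$ by its constant term to obtain a polynomial
$t^i\psi(t)\in\Bbbk[t]$ with $i\le k$ and $\psi(0)\ne0$. Then
$z^i\psi(z)\in\fh$. Since $\psi(z)$ has nonzero constant term, it is not a
zero divisor on the graded ring $Z/\fh$. Thus $z^f\in\fh$ for all
$z\in Z_+$. In characteristic zero these powers span $Z_+^f$.
\end{proof}

We keep the notation $f$. When $f$ is large, a large part of $D$ carries a
group action.

\begin{lemma}\label{lemdich}
Suppose that $f>N/4$. There is a Hopf algebra surjection $H\to\Bbbk G$, with
kernel $I$, such that
$$D'=\{x\in D\mid I\cdot x=0\}$$
is a division subring with $[D:D']\le N/f$ that contains $D_0$ and the
centralizer of $D_0$. In particular, if $f>N/2$, then the action of $H$ on
$T$ factors through $\Bbbk G$.
\end{lemma}

\begin{proof}
Choose $z\in Z$ with $[D_0[z]:D_0]=f$. By Lemma \ref{lemint}(1),
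$[D:D_0[z]]\le N/f<4$. Let $F'$ be the centralizer of $D_0$ in $D$. The
double centralizer theorem gives
$$[F':F]=[D:D_0F]\le[D:D_0[z]]\le3 .$$
Hence $F'$ is commutative. It is $H$-stable, because $H$ acts by
$D_0$-bimodule maps. By (d), $H$ acts on $F'$ through a quotient
$\Bbbk G=H/I$.

As $I$ is a Hopf ideal, $D'$ is a subring containing $D_0$ and $F'$. It is a
finite-dimensional $F$-algebra and a domain, hence a division ring. It
contains $D_0[z]$, so $[D:D']\le N/f$.
\end{proof}

\begin{lemma}\label{lemlayer}
If $C\subseteq Z$ is a graded subalgebra generated in degrees $\le d$, then
$$\deg (T/J)\le d(f-1)+\deg\bigl(T/(C_+T+J)\bigr).$$
\end{lemma}

\begin{proof}
By the graded Nakayama lemma, $T/J$ is generated as a $C$-module in degrees
at most $\deg(T/(C_+T+J))$. By Lemma \ref{lemint}(2), any product of $f$
generators of $C$ annihilates $T/J$.
\end{proof}

\begin{theorem}\label{thmPI}
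Let $C\subseteq Z$ be a graded subalgebra generated in degrees $\le d$, such
that $T$ is generated over $C$ in degrees $\le m$. Then
$$\beta(R)\le\tau_H(T)\le d(N-2)+\max\{d,m\}+1 .$$
If the action does not factor through a group algebra, then
$\tau_H(T)\le d(\lfloor N/2\rfloor-1)+m+1$.
\end{theorem}

\begin{proof}
If the action does not factor through a group algebra, then $f\le N/2$ by
Lemma \ref{lemdich}. Lemma \ref{lemlayer} gives the second bound, which is
at most the first.

Otherwise $T_+Z_+^{N-1}\subseteq J$ by Lemma \ref{lemgroupZ}. Then $T/J$ is
spanned by products of at most $N-1$ generators of $C$, together with
products of at most $N-2$ generators of $C$ and one element of degree
$\le m$. So $\deg(T/J)\le\max\{d(N-1),\,d(N-2)+m\}$.
\end{proof}

\section{Algebras of Clifford type}\label{sec4}

Let $T$ be of Clifford type, and let $C$ be the subalgebra generated by the
squares $v^2$, $v\in T_1$. Then $T/C_+T$ is a quotient of the exterior
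algebra on $T_1$. So $T$ is finite over $C$, and Section \ref{sec3} applies.
The ideal $C_+T$ need not be $H$-stable.

\subsection{Anticommutative quotients}

For group actions on exterior algebras, the next lemma recovers Gandini's
theorem \cite{Ga}. The point here is that $H$ need not act on $A$. The proof
combines Noether's power sums with the familiar device of adjoining
Grassmann variables.

\begin{lemma}\label{lemext}
Let $\pi\colon T\to A$ be a surjection of graded algebras such that $v^2=0$
for all $v\in A_1$. Then $A_{\ge N}\subseteq A\,\pi(R_+)$.
\end{lemma}

\begin{proof}
By the theorems of Larson and Radford \cite{LR1,LR2}, $H^*$ is semisimple
and involutory, and its regular character is an integral. That is, left
multiplication by $\varphi\in H^*$ on $H^*$ has trace $N\varphi(e)$.

Let $\Theta$ be the exterior algebra on $\theta_1,\dots,\theta_N$, with
trivial $H$-action. For $v_1,\dots,v_N\in T_1$ put
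$y=\sum_iv_i\otimes\theta_i$ in the ordinary tensor product
$T\otimes\Theta$. Let $\bar y$ be its image in the subalgebra
$$B=\bigoplus_jA_j\otimes\Theta_j\subseteq A\otimes\Theta .$$
This subalgebra is commutative. Apply $\rho$ and then $\pi$ to the first
factor of $y$ to obtain $X\in B\otimes H^*$. Let $X$ act by left
multiplication on $B\otimes H^*$, a free $B$-module of rank $N$. Then
$$\Tr(X^j)=N\,\pi(e\cdot y^j)\in\pi(R_j)\otimes\Theta_j\qquad(j\ge1).$$
By Newton's identities, the non-leading coefficients of the characteristic
polynomial $\chi$ of $X$ lie in the ideal of $B$ generated by these traces.

If $\Lambda\in H^*$ is a nonzero left integral, then
$X(1\otimes\Lambda)=\bar y\otimes\Lambda$. The Cayley--Hamilton theorem now
gives $\chi(\bar y)=0$. Therefore
$$N!\,\pi(v_1\cdots v_N)\otimes\theta_1\cdots\theta_N=\bar y^N\in
A\,\pi(R_+)\otimes\Theta .$$
Since $A$ is generated in degree one, the assertion follows.
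\end{proof}

\begin{theorem}\label{thmCl}
If $T$ is of Clifford type, then $\beta(R)\le\tau_H(T)\le2N-1$. If the action
does not factor through the group algebra of a cyclic group, then
$\tau_H(T)\le3N/2-1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemext}, $\deg(T/(C_+T+J))\le N-1$. If $f\le N/4$, then Lemma
\ref{lemlayer} gives
$$\tau_H(T)\le2(N/4-1)+(N-1)+1=3N/2-2 .$$

Assume that $f>N/4$, and take $G$ and $D'$ as in Lemma \ref{lemdich}. The
division algebra $D$ is a simple quotient of the Clifford algebra of the
quadratic form $v\mapsto v^2$ on $T_1\otimes F$. So $[D:F]$ is a power of
$2$. As $F\subseteq D'$ and $[D:D']\le3$, the index $[D:D']$ is $1$ or $2$.

Suppose that $D'=D$. Then $H$ acts through $\Bbbk G$, and $T$ is
$2$-polycentral. Theorem \ref{thmpoly}(1) gives
$\tau_H(T)\le2\beta(G)-1$. This is at most $2N-1$, and at most $3N/2-1$ if
$G$ is not cyclic.

Suppose that $[D:D']=2$. We show that $\tau_H(T)\le N$, which is at most
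$3N/2-1$. Here $\Bbbk G$ is a proper quotient of $H$, so $|G|\le N/2$ by the
Nichols--Zoeller theorem \cite[Theorem 3.1.5]{Mo}. The centralizer of $D'$ is
a quadratic extension $F(\omega)$ of $F$, with $\omega^2\in F$. It
centralizes $D_0$, so it lies in $D'$. Conjugation by $\omega$ is an
involution $\sigma$ of $D$ whose fixed ring is $D'$.

Write $D=D'\oplus D''$, where $D''$ is the sum of the simple $H$-submodules
that are not $\Bbbk G$-modules. Let $U$ and $W$ be simple $H$-modules such
that $U$ is a $\Bbbk G$-module and $W$ is not. By duality, no constituent of
$U\otimes W$ or $W\otimes U$ is a $\Bbbk G$-module. Hence $D''$ is a
$D'$-bimodule. So $\sigma$ preserves $D''$ and acts on it as $-1$. Since
$T_j=(T_j\cap D')\oplus(T_j\cap D'')$, the map $\sigma$ is a graded
automorphism of $T$. It fixes $Z$, and $G$ acts on $T^\sigma=T\cap D'$ with
invariant subring $R$.

Let $V^+$ and $V^-$ be the eigenspaces of $\sigma$ in $T_1$. For $v\in V^+$
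and $v'\in V^-$, the element $vv'+v'v$ is central and is negated by $\sigma$,
so it is zero. Consequently $T=T^\sigma\oplus V^-T^\sigma$, and $T^\sigma$ is
generated by $V^+$ and $V^-V^-$. Modulo $C_2T^\sigma$, the elements of $V^+$
anticommute with each other, and the elements of $V^-V^-$ are central in
$T^\sigma$. Hence $T^\sigma$ is $2$-polycentral, and Theorem
\ref{thmpoly}(1) yields
$$\deg(T/J)\le1+\deg(T^\sigma/T^\sigma R_+)\le1+2(|G|-1)\le N-1 .\qedhere$$
\end{proof}

Example \ref{exdownup} shows that $2N-1$ is attained for every $N$.

\subsection{The $(-1)$-skew polynomial ring}

For this ring it remains to treat cyclic groups. We use a theorem of Savchev
and Chen \cite{SC}. It says that if a sequence of more than $N/2$ elements of
$\mathbb Z/(N)$ has no nonempty subsequence with sum zero, then, after
multiplication by a suitable unit, its least positive residues have sum less
than $N$.

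\begin{theorem}\label{thmskew}
If $T=\Bbbk_{-1}[x_1,\dots,x_n]$, then
$\beta(R)\le\tau_H(T)\le\lfloor3N/2\rfloor$.
\end{theorem}

\begin{proof}
By Theorem \ref{thmCl}, and since the bound increases with $N$, we may assume
that $H=\Bbbk\langle g\rangle$ for an automorphism $g$ of order $N\ge2$.

Every graded automorphism of $T$ permutes the lines $\Bbbk x_i$ \cite{KKZ}.
Call the cycles of $g$ on these lines \emph{blocks}. In a block of length
$\ell$, rescale and renumber so that $gx_i=x_{i+1}$ for $i<\ell$ and
$gx_\ell=cx_1$. For $\lambda^\ell=c$ and $\eta^\ell=c^2$, the elements
$$u_\lambda=\sum_{i=1}^\ell\lambda^{-i}x_i,\qquad
z_\eta=\sum_{i=1}^\ell\eta^{-i}x_i^2$$
are eigenvectors of $g$ with eigenvalues $\lambda$ and $\eta$, and
\begin{equation}\label{Esplit}\tag{E4.3.1}
u_\lambda u_{\lambda'}+u_{\lambda'}u_\lambda=2z_{\lambda\lambda'} .
\end{equation}
Call these elements, taken over all blocks, \emph{$u$-letters} and
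\emph{$z$-letters}. The $z$-letters are central, and $u$-letters from
different blocks anticommute. A choice of primitive $N$th root of unity
identifies the eigenvalue of each letter with a \emph{weight} in
$\mathbb Z/(N)$.

Let $F_k$ be the span of the monomials with at least $k$ $z$-letters. Fix
$\delta\ge\lfloor3N/2\rfloor$. By descending induction on $k$, it suffices to
show that a monomial $p$ of degree $\delta$ with $k$ $z$-letters lies in
$J+F_{k+1}$. Modulo $F_{k+1}$, the letters of $p$ can be reordered up to
sign. So we are done if some nonempty set of its letters has total weight
zero. Assume that there is no such set.

Let $L$ be the number of letters of $p$. Then $\delta=k+L$ and
$L\ge\delta/2>N/2$. By \cite{SC} we may choose the root of unity so that the
weights of the letters of $p$ are positive integers with sum at most $N-1$.
Put $\epsilon=N-1-L$. The sum of the numbers $\wt-1$ over the letters of $p$
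is at most $\epsilon$, and
$$k=\delta-L\ge\lfloor N/2\rfloor+1+\epsilon .$$
Hence $p$ has at least $\lfloor N/2\rfloor+1$ $z$-letters of weight $1$, and
every letter has weight at most $\epsilon+1<N/2$.

Choose a $z$-letter $z$ of $p$ of weight $1$, belonging to a block of length
$\ell$, and put $q=N/\ell$. Modulo $F_{k+1}$ we have $p=\pm v\,z\,t$. Here
$v$ is the product of the $u$-letters of $p$ from this block, and $t$ is the
product of the remaining letters. We will show that $zt\in J$.

The monomial $t$ contains $\lfloor N/2\rfloor$ central letters of weight $1$,
and all its letters have weight less than $N/2$. Therefore, for each integer
$r$ with $0\le r\le\wt(t)$, there is a factorization $t=t't''$ in $T$ with
$\wt(t'')=r$. If $u$ is a $u$-letter of the chosen block with weight $-r$,
then
\begin{equation}\label{Eut}\tag{E4.3.2}
ut=\pm\,t'(ut'')\in TR_+ .
\end{equation}

The $u$-letters of the block have as weights a full coset $a+q\mathbb Z/(N)$.
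By \eqref{Esplit}, $2a\equiv1\pmod q$. So $q$ is odd and
$a\equiv(q+1)/2\pmod q$. Put
$$r_1=r_2=\frac{N-1}2\ \text{ if $N$ is odd},\qquad
r_1,r_2=\frac{N-1\mp q}2\ \text{ if $N$ is even}.$$
In both cases $-r_i\equiv a\pmod q$ and $r_1+r_2=N-1$. Thus
$2z=u_1u_2+u_2u_1$, where $u_i$ is the $u$-letter of the block with weight
$-r_i$. By \eqref{Eut}, it only remains to check that $r_2\le\wt(t)$.

This is clear if $N$ is odd. Let $N$ be even, so that $q\le N/2$. If $v$
contains a letter, that letter has weight at least $(q+1)/2$. Then
$\epsilon\ge(q-1)/2$, and
$$\wt(t)\ge k-1\ge N/2+\epsilon\ge r_2 .$$
If $v$ contains no letter, then $L\ge3N/4>r_2$, and so
$\wt(t)\ge L-1\ge r_2$.
\end{proof}

The actions of \cite{FKMP} show that equality holds for every
$N\equiv2\pmod4$. This completes the proof of Theorem \ref{introCl}.

\section{Bounds on the degree of $\Tor^R_i(\Bbbk,\Bbbk)$}\label{sec5}

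For a finitely generated graded left $T$-module $L$, let
$$\Torreg(L)=\sup_j\bigl(\deg\Tor^T_j(\Bbbk,L)-j\bigr).$$
Put $\kappa=-\CMreg(T)\ge0$. By \cite[Proposition 5.6]{DW},
$\Torreg(\Bbbk)=\kappa$. Hence $\Torreg(L)\le\deg L+\kappa$ when $L$ is
finite-dimensional. For an exact sequence $0\to L'\to L\to L''\to0$, the long
exact sequence of $\Tor$ gives
\begin{equation}\label{Ereg}\tag{E5.0.1}
\Torreg(L')\le\max\{\Torreg(L),\Torreg(L'')+1\}.
\end{equation}

The use of an annihilator of $\Tor^R(T,\Bbbk)$ in part (1) below comes from
\cite{CS}. Part (2) is Derksen's argument \cite{De}. It appears in
\cite[Theorem 5.11(1)]{KWZ} with an additional hypothesis.

\begin{theorem}\label{thmsyz}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item[(1)] Suppose that $\ch\Bbbk=0$ or that $H$ is a group algebra. Let
$C,d,m$ be as in Theorem \ref{thmPI}, and put $E=d(N-1)+m$. Then
$$\beta_i(R)\le i(E+\kappa+2)-\kappa-2\qquad(i\ge2).$$
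\item[(2)] $\beta_2(R)\le\tau_H(T)+\tau^{\op}_H(T)+\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q_\bullet$ be the minimal free resolution of the left $R$-module
$\Bbbk$, and let $P_\bullet=T\otimes_RQ_\bullet$. Write $K_i$, $B_i$ and
$M_i=\Tor_i^R(T,\Bbbk)$ for the cycles, boundaries and homology of
$P_\bullet$. Put $r_i=\Torreg(K_i)$, so that $r_0=0$. Apply \eqref{Ereg} to
$0\to B_i\to K_i\to M_i\to0$ and to $0\to K_{i+1}\to P_{i+1}\to B_i\to0$.
This gives
\begin{equation}\label{Erec}\tag{E5.1.1}
r_{i+1}\le\max\{\beta_{i+1}(R),\ r_i+1,\ \deg M_i+\kappa+2\}.
\end{equation}

As a complex of left $R$-modules, $Q_\bullet$ is a direct summand of
$P_\bullet$. So for $i\ge1$ the kernel of $Q_i\to Q_{i-1}$ is a direct
summand of $K_i$. Now $K_i$ is generated over $T$ in degrees $\le r_i$, and
$T$ is generated as a left $R$-module in degrees less than
$\tau^{\op}_H(T)$. Therefore
\begin{equation}\label{Egen}\tag{E5.1.2}
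\beta_{i+1}(R)\le r_i+\tau^{\op}_H(T)-1\qquad(i\ge1).
\end{equation}

(1) In characteristic zero we may assume that $\Bbbk$ is algebraically
closed. By Lemma \ref{lemint} or Lemma \ref{lemgroupZ},
$$T_{>E}\subseteq C_+^NT\subseteq T\,(Z\cap R)_+ .$$
In particular $\tau_H(T)$ and $\tau^{\op}_H(T)$ are at most $E+1$.

A homogeneous element of $(Z\cap R)_+$ acts on $Q_\bullet$ by a chain map
that lifts the zero map of $\Bbbk$, so it annihilates every $M_i$. Thus
$T_{>E}M_i=0$. As $M_i$ is generated in degrees $\le r_i$, we get
$\deg M_i\le r_i+E$.

By \eqref{Erec}, \eqref{Egen} and Lemma \ref{lembeta}, induction gives
$r_i\le i(E+\kappa+2)$. Then \eqref{Egen} gives
$\beta_i(R)\le(i-1)(E+\kappa+2)+E$ for $i\ge2$, as required.

(2) We have $\deg M_0=\tau_H(T)-1$ and $\beta(R)\le\tau_H(T)$. So
\eqref{Erec} gives $r_1\le\tau_H(T)+\kappa+1$. Now use \eqref{Egen}.
\end{proof}

\begin{corollary}\label{corsyz}
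Assume Hypothesis \ref{hyp} with $T=\Bbbk_{-1}[x_1,\dots,x_n]$. If
$\ch\Bbbk=0$ or $H$ is a group algebra, then $\beta_i(T^H)\le i(2N+n)-2$ for
all $i\ge2$. If $\ch\Bbbk=0$, then $\beta_2(T^H)\le3N$.
\end{corollary}

\begin{proof}
Here $\kappa=0$, $d=2$ and $m=n$. For the last assertion, apply Theorem
\ref{thmskew} to the action of $H$ on $T$ and to the action of
$H^{\mathrm{cop}}$ on $T^{\op}\cong T$.
\end{proof}

\section{Further questions}\label{sec6}

The constants $d$ and $m$ in Theorem \ref{thmPI} depend on the center of $T$,
and not only on $\gldim T$ and $\CMreg(T)$ as in \cite[Question 0.4]{KWZ}.
Outside the classes treated above we have no explicit bound. The following
inequality holds under the hypotheses of Corollary \ref{correg}, and for
algebras of Clifford type with $\gldim T\ge2$ in characteristic zero.

\begin{question}
Under Hypothesis \ref{hyp}, is
$$\tau_H(T)\le\bigl(\gldim T-\CMreg(T)\bigr)(N-1)+1\,?$$
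\end{question}

We proved the bound of Theorem \ref{intropoly} only for group algebras and
their duals. Theorem \ref{thmCl} extends it to all semisimple Hopf algebras
when $T$ is of Clifford type and $\ch\Bbbk=0$.

\begin{question}
Does $\tau_H(T)\le d(N-1)+1$ hold for every semisimple Hopf algebra acting
homogeneously on a $d$-polycentral algebra, in any characteristic?
\end{question}

For $\Bbbk_{-1}[x_1,\dots,x_n]$, our bounds on generators and relations do
not involve $n$, but our bound on higher syzygies does.

\begin{question}
For $i\ge3$, can $\beta_i(\Bbbk_{-1}[x_1,\dots,x_n]^H)$ be bounded by a
constant multiple of $iN$, independently of $n$?
\end{question}

\begin{thebibliography}{FKMP}

\bibitem[BCF]{BCF} J. Bergen, M. Cohen and D. Fischman, \emph{Irreducible
actions and faithful actions of Hopf algebras}, Israel J. Math. \textbf{72}
(1990), 5--18.

\bibitem[CS]{CS} M. Chardin and P. Symonds, \emph{Degree bounds on homology
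and a conjecture of Derksen}, Compos. Math. \textbf{152} (2016), 2041--2049.

\bibitem[CD]{CD} K. Cziszter and M. Domokos, \emph{Lower bounds on the
Noether number}, arXiv:1706.03126.

\bibitem[De]{De} H. Derksen, \emph{Degree bounds for syzygies of invariants},
Adv. Math. \textbf{185} (2004), 207--214.

\bibitem[DD]{DD} M. Domokos and V. Drensky, \emph{Constructive noncommutative
invariant theory}, arXiv:1811.06342.

\bibitem[DH]{DH} M. Domokos and P. Heged\H{u}s, \emph{Noether's bound for
polynomial invariants of finite groups}, Arch. Math. \textbf{74} (2000),
161--167.

\bibitem[DW]{DW} Z.-C. Dong and Q.-S. Wu, \emph{Non-commutative
Castelnuovo--Mumford regularity and AS-regular algebras}, J. Algebra
\textbf{322} (2009), 122--136.

\bibitem[Et]{Et} P. Etingof, \emph{Galois bimodules and integrality of PI
comodule algebras over invariants}, arXiv:1306.3821.

\bibitem[EW]{EW} P. Etingof and C. Walton, \emph{Semisimple Hopf actions on
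commutative domains}, Adv. Math. \textbf{251} (2014), 47--61.

\bibitem[FKMP]{FKMP} L. Ferraro, E. Kirkman, W. F. Moore and K. Peng,
\emph{On the Noether bound for noncommutative rings}, arXiv:1907.06761.

\bibitem[Fl]{Fl} P. Fleischmann, \emph{The Noether bound in invariant theory
of finite groups}, Adv. Math. \textbf{156} (2000), 23--32.

\bibitem[Fo]{Fo} J. Fogarty, \emph{On Noether's bound for polynomial
invariants of a finite group}, Electron. Res. Announc. Amer. Math. Soc.
\textbf{7} (2001), 5--7.

\bibitem[Ga]{Ga} F. Gandini, \emph{Degree bounds for invariant skew
polynomials}, arXiv:2108.01767.

\bibitem[KKZ]{KKZ} E. Kirkman, J. Kuzmanovich and J. J. Zhang,
\emph{Invariants of $(-1)$-skew polynomial rings under permutation
representations}, arXiv:1305.3973.

\bibitem[KWZ]{KWZ} E. Kirkman, R. Won and J. J. Zhang, \emph{Degree bounds
for Hopf actions on Artin--Schelter regular algebras}, arXiv:2008.05047.

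\bibitem[LR1]{LR1} R. G. Larson and D. E. Radford, \emph{Finite dimensional
cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra
\textbf{117} (1988), 267--289.

\bibitem[LR2]{LR2} R. G. Larson and D. E. Radford, \emph{Semisimple
cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on
rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem[No]{No} E. Noether, \emph{Der Endlichkeitssatz der Invarianten
endlicher Gruppen}, Math. Ann. \textbf{77} (1916), 89--92.

\bibitem[SC]{SC} S. Savchev and F. Chen, \emph{Long zero-free sequences in
finite cyclic groups}, Discrete Math. \textbf{307} (2007), 2671--2679.

\bibitem[SV]{SV} S. Skryabin and F. Van Oystaeyen, \emph{The Goldie theorem
for $H$-module algebras}, J. Algebra \textbf{305} (2006), 292--320.

\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, \emph{Homological properties
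of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\end{thebibliography}

\end{document}
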